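\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,xcolor}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}

\DeclareMathOperator{\BF}{BF}
\DeclareMathOperator{\UB}{UB}
\newcommand{\Z}{\mathbb Z}
\newcommand{\dfn}[1]{\textcolor{blue}{\emph{#1}}}

\begin{document}
\title{Optimal Systolic Gossip in de Bruijn and Butterfly Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In the one-way gossip problem, every vertex of a network must learn the initial information of every other vertex, and each round of communication is a directed matching. Flammini and P\'erenn\`es proved lower bounds for the number of rounds used by systolic (that is, periodic) schedules. We prove that these bounds are asymptotically attained by the $d$-ary de Bruijn network for every even period from $4$ to $2d$, and by the wrapped butterfly for period $4$. In dimension $n$, the optimal times with period $4$ are $(1.8133\ldots+o(1))n$ for the binary de Bruijn network and $(2.0218\ldots+o(1))n$ for the butterfly.

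These schedules also improve the known upper bounds when no periodicity is required; for the butterfly, the previous bound was $(2.25+o(1))n$. Finally, we show that the unrestricted gossip time of the $d$-ary de Bruijn digraph, divided by the logarithm of its order, converges. As $d\to\infty$, the limit tends to the corresponding constant for complete graphs.
\end{abstract}

\maketitle

\section{Introduction}\label{Sec:Intro}

\subsection{Systolic Gossip}
A \dfn{network} is a finite digraph; we regard an undirected graph as a network by allowing each edge to be used in either direction. A \dfn{schedule} on a network $G$ is a sequence $M_1,M_2,\ldots$, where each $M_t$ is a set of pairwise vertex-disjoint arcs, none of which is a loop. Initially, each vertex knows one item of its own. In round $t$, the tail of each arc of $M_t$ \dfn{calls} its head and passes on all the items it knows. The \dfn{gossip time} $g(G)$ is the least number of rounds in which some schedule delivers every item to every vertex. This is the one-way model, also called the half-duplex or telegraph model; see \cite{Survey,Book} for surveys.

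All logarithms in this paper have base $2$. If $G$ has $N$ vertices, then
\begin{equation}\label{Eq:Fib}
g(G)\geq\frac{\log N}{\log\varphi}-O(1),
\end{equation}
where $\varphi$ is the golden ratio and $1/\log\varphi=1.4404\ldots$. Complete graphs attain this bound \cite{EvenMonien,KCV}. Much of the literature concerns the standard bounded-degree networks of parallel computing. For the de Bruijn and butterfly networks, the known upper and lower bounds differ by constant factors.

A schedule is \dfn{$s$-systolic} if $M_{t+s}=M_t$ for all $t$. Under such a schedule, each processor repeats a fixed list of $s$ instructions. This model was introduced by Hromkovi\v c, Klasing, Pardubsk\'a, Unger, and Wagener \cite{Systolic}, following work of Liestman and Richards on edge-colored graphs \cite{LR}. Let $g_s(G)$ denote the gossip time when only $s$-systolic schedules are allowed. For $m\geq 2$, put
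\[\rho_m(z)=z+z^3+\cdots+z^{2m-1},\]
define $\zeta_m>1$ by $\rho_m(1/\zeta_m)=1$, and let $c_m=1/\log\zeta_m$. Then $c_2=1.8133\ldots$ and $c_3=1.5363\ldots$, and $c_m\to1/\log\varphi$ as $m\to\infty$.

Flammini and P\'erenn\`es \cite{FP} proved that $g_{2m}(G)\geq(c_m-o(1))\log N$ for every network, and they obtained a larger bound for the butterfly. They also showed that the general bound is attained by suitable specially constructed networks \cite{FPOptimal}. This leaves the problem of whether the de Bruijn and butterfly networks attain their respective bounds. Our two main theorems show that they do for every even period between $4$ and the degree of the network.

The \dfn{de Bruijn digraph} $B(d,n)$ has vertex set $\Z_d^n$, with an arc from $x_1x_2\cdots x_n$ to $x_2\cdots x_na$ for each $a\in\Z_d$. Let $\UB(d,n)$ be its underlying undirected graph.

\begin{theorem}\label{Thm:DB}
Fix integers $2\leq m\leq d$. If $G$ is either $B(d,n)$ or $\UB(d,n)$, then, as $n\to\infty$,
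\[g_{2m}(G)=(c_m+o(1))\,n\log d.\]
\end{theorem}

Thus, for these periods, no network of the same order gossips asymptotically faster than the de Bruijn digraph.

For $n\geq3$, the \dfn{wrapped butterfly} $\BF(n)$ is the undirected graph on $\Z_n\times\Z_2^n$ in which $(\ell,x)$ is joined to $(\ell+1,x')$ whenever $x$ and $x'$ agree outside coordinate $\ell+1$ (read modulo $n$). We call $\ell$ the \dfn{level} of $(\ell,x)$. Let $H$ denote Shannon entropy, write $H(p)$ for the entropy of the distribution $(1-p,p)$, and let $H^{-1}:[0,1]\to[0,1/2]$ be the inverse of this function.

\begin{theorem}\label{Thm:BF}
Let $\beta=\frac32+3H^{-1}(\frac23)=2.0218\ldots$. As $n\to\infty$,
\[g_4(\BF(n))=(\beta+o(1))\,n.\]
\end{theorem}

The lower bounds in both theorems are due to Flammini and P\'erenn\`es. Our contribution is the matching upper bounds.

\subsection{Unrestricted Schedules}
Since $g\leq g_s$, these theorems apply to the classical gossip problem. They also give upper bounds in the two-way (telephone) model, in which both parties to a call learn everything the other knows.

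\begin{corollary}\label{Cor:Main}
In both the one-way and the two-way model, gossip can be completed in $1.8134\,n$ rounds on $\UB(2,n)$ and in $2.0219\,n$ rounds on $\BF(n)$ for all sufficiently large $n$.
\end{corollary}

For the butterfly, Hromkovi\v c, Jeschke, and Monien \cite{HJM} obtained the upper bound $(2.5+o(1))n$, which Sibeyn \cite{Sibeyn} lowered to $(2.25+o(1))n$. For $\UB(2,n)$, running the broadcast scheme of Bermond and Peyrat \cite{BP} backward and then forward takes $3n+O(1)$ rounds. To our knowledge, no leading constant below $2$ was known for this graph, even in the two-way model.

We do not determine the leading constants for unrestricted schedules. In the one-way model, the lower bounds in \cite{FP} are approximately $1.587n$ for $\UB(2,n)$ and $1.975n$ for $\BF(n)$; see \cite{FPRestricted} for refinements. For de Bruijn digraphs, we can show that a leading constant exists.

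\begin{theorem}\label{Thm:Limit}
For every $d\geq2$, the limit
\[\gamma_d=\lim_{n\to\infty}\frac{g(B(d,n))}{n\log d}\]
exists and satisfies $1/\log\varphi\leq\gamma_d\leq c_d$. In particular, $\gamma_d\to1/\log\varphi$ as $d\to\infty$.
\end{theorem}

All three theorems are proved in the same way. We design a periodic schedule on a de Bruijn digraph of fixed size and count the long walks that it traverses quickly. We then pull the schedule back along a random covering map from $B(d,n)$. The main step shows that slightly more than $d^n$ fast walks suffice for their lifts to join \emph{every} ordered pair of vertices. This step needs no information about the fast walks beyond their number.

\subsection{Outline}
Section~\ref{Sec:Prelim} introduces the covering maps and states the one probabilistic inequality that we quote. Section~\ref{Sec:Lower} gives short proofs of the lower bounds. Section~\ref{Sec:Random} contains the result on random coverings, and Section~\ref{Sec:Base} constructs the schedules on small de Bruijn digraphs. We prove Theorems~\ref{Thm:DB}, \ref{Thm:BF}, and \ref{Thm:Limit} in Section~\ref{Sec:Proofs}. Section~\ref{Sec:Further} lists some remaining problems.

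\section{Preliminaries}\label{Sec:Prelim}

\subsection{Words and Walks}
For a word $w$, we write $w[i,j]=w_i\cdots w_j$ and call this a \dfn{factor} of $w$. We say $w$ has \dfn{period} $j$ if $w_i=w_{i+j}$ whenever both letters exist. A walk with $L$ arcs in $B(d,k)$ is the same thing as a word of length $k+L$: its vertices are the factors of length $k$. We encode a closed walk at a vertex $\alpha$ by the word $c$ of appended letters, so that $\alpha c$ ends with $\alpha$. Concatenation of closed walks at $\alpha$ corresponds to concatenation of these words.

Fix an $s$-systolic schedule. A walk is \dfn{active} if each of its steps is used as a call in some round. It has \dfn{duration} at most $T$ if its steps occur as calls, in order, within some $T$ consecutive rounds. An active walk of length $L$ has duration at most $sL$. The duration of a concatenation of two active walks exceeds the sum of their durations by at most $s$. If every ordered pair of vertices of $G$ is joined by a walk of duration at most $T$, then $g_s(G)\leq T+s$.

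\subsection{Coverings}
A \dfn{covering} is a homomorphism of digraphs that is bijective on the arcs leaving each vertex and on the arcs entering each vertex. We \dfn{pull back} a schedule along a covering by using, in each round, all the preimages of the arcs used in that round. These preimages are again pairwise vertex-disjoint. The same is true if some arcs are used in reverse, in which case we use their preimages in reverse. A walk has a unique lift with a prescribed first vertex in the appropriate fiber, and likewise with a prescribed last vertex. Lifting preserves duration.

Given $r\geq2$ and a function $f:\Z_d^{r-1}\to\Z_d$, define a map $\Phi=\Phi_f$ from words of length $r+L$ to words of length $L$ by
\[\Phi(w)_i=w_i+f\big(w[i+1,i+r-1]\big)+w_{i+r}.\]
There is exactly one word $w$ with prescribed image $\Phi(w)$ and prescribed first $r$ letters. The same holds for the last $r$ letters. Hence $\Phi$ defines a covering $B(d,k+r)\to B(d,k)$ for every $k\geq1$. Maps of this kind are classical \cite{Hedlund,Lempel}.

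Rotating the word $x$ in each vertex $(\ell,x)$ of $\BF(n)$ to the left by $\ell$ places gives a second description of the butterfly. It is the underlying graph of the digraph that has an arc $(\ell,u)\to(\ell+1,v)$ for each $\ell\in\Z_n$ and each arc $u\to v$ of $B(2,n)$. Forgetting the level is a covering from this digraph to $B(2,n)$.

\subsection{Suen's Inequality}
We use Janson's form of an inequality of Suen.

\begin{lemma}[{\cite[Theorem~3]{Janson}}]\label{Lem:Suen}
Let $(A_i)$ be a finite family of events, where $A_i$ is determined by a subset $S_i$ of a family of independent random variables. Write $i\sim j$ if $i\neq j$ and $S_i\cap S_j\neq\emptyset$. Put
\[\mu=\sum_i\Pr(A_i),\qquad\Delta=\sum_{\{i,j\}:\,i\sim j}\Pr(A_i\cap A_j),\qquad\delta=\max_i\sum_{j\sim i}\Pr(A_j).\]
The probability that no $A_i$ occurs is at most $\exp\left(-\min\left\{\frac{\mu^2}{8\Delta},\frac{\mu}{6\delta},\frac\mu2\right\}\right)$.
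\end{lemma}

\section{The Lower Bounds}\label{Sec:Lower}

This section follows the delay-matrix method of Flammini and P\'erenn\`es \cite{FP}; we include it for completeness.

Fix a $2m$-systolic schedule on a network with $N$ vertices, and consider its first $T$ rounds. Say that a call in round $t$ is \dfn{linked} to a call in round $t'$ if the receiver of the first is the sender of the second and $0<t'-t<2m$. A \dfn{chain} is a sequence of calls, each linked to the next. If an item travels along a walk, then it can travel along the same walk by a chain. Indeed, we may move calls earlier by multiples of $2m$, and a vertex cannot send and receive in rounds that are congruent modulo $2m$.

\begin{lemma}\label{Lem:Chains}
For $0<z<1$, the number of chains with $L$ calls is at most $NTz^{-T}\rho_m(z)^{L-1}$.
\end{lemma}

\begin{proof}
Let $M$ be the matrix indexed by calls that has entry $z^{t'-t}$ at each linked pair and $0$ elsewhere. Grouping the rows by receiver and the columns by sender splits $M$ into blocks, one for each vertex.

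Suppose a vertex $v$ receives $a$ calls and sends $b$ calls per period, so $a+b\leq2m$. Consider a linked pair $(c,c')$ at $v$. Let $c$ be the $i^\text{th}$ most recent call into $v$ before $c'$, and let $c'$ be the $j^\text{th}$ call out of $v$ after $c$. Then $i\leq a$, $j\leq b$, and $t'-t\geq i+j-1$. The pair is determined by $(c,j)$, and it is also determined by $(c',i)$. Put $\psi(u)=(1-z^{2u})/(1-z^2)$. For unit vectors $\xi$ and $\xi'$, the Cauchy--Schwarz inequality gives
\[\sum_{(c,c')}z^{t'-t}|\xi_c\xi'_{c'}|\leq z\sum_{(c,c')}\big(z^{j-1}|\xi_c|\big)\big(z^{i-1}|\xi'_{c'}|\big)\leq z\sqrt{\psi(a)\psi(b)}\leq z\psi(m)=\rho_m(z),\]
where the last inequality holds because $\psi$ is increasing and concave. Thus $\|M\|\leq\rho_m(z)$. There are at most $NT$ calls, so the entries of $M^{L-1}$ sum to at most $NT\rho_m(z)^{L-1}$. Each chain contributes at least $z^T$ to this sum.
\end{proof}

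\begin{proposition}[\cite{FP}]\label{Prop:Lower}
Every network $G$ with $N$ vertices satisfies $g_{2m}(G)\geq(c_m-o(1))\log N$. Furthermore, $g_4(\BF(n))\geq(\beta-o(1))n$.
\end{proposition}

\begin{proof}
Suppose gossip is completed in $T$ rounds. Taking $z=1/\zeta_m$ in Lemma~\ref{Lem:Chains} and summing over $L\leq T$ gives $N(N-1)\leq NT^2\zeta_m^T$. This proves the first assertion.

Now fix a source in $\BF(n)$, and consider the $2^n$ targets whose level exceeds that of the source by $\lfloor n/2\rfloor$. Along a walk from the source, define an integer height that starts at $0$ and changes by $\pm1$ together with the level. Let $R$ be the difference between the largest and smallest heights, and let $D$ be the final height. Given these three heights, there are at most $2^R$ possible endpoints. Therefore, walks with $R\leq n-4\log n$ reach at most $n^3\cdot2^n/n^4\leq2^{n-1}$ vertices.

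A walk to any other target has $R>n-4\log n$, and it satisfies either $|D|\leq(n+1)/2$ or $|D|\geq(3n-1)/2$. Its length is at least $\max\{2R-|D|,|D|\}\geq3n/2-O(\log n)$.

Let $p=H^{-1}(2/3)=0.1739\ldots$ and $z=\sqrt{p/(1-p)}$. Then $\rho_2(z)=z/(1-p)<1$, so Lemma~\ref{Lem:Chains} yields
\[N2^{n-1}\leq NTz^{-T}\rho_2(z)^{3n/2-O(\log n)}.\]
Since $\frac23=H(p)=2p\log(1/z)-\log(1-p)$, we have $1-\frac32\log\rho_2(z)=\beta\log(1/z)$. Taking logarithms now gives $T\geq\beta n-O(\log n)$.
\end{proof}

\section{Random Coverings}\label{Sec:Random}

Throughout this section, fix $d\geq2$, constants $\varepsilon>0$ and $K\geq1$, and two distinct words $\omega_0,\omega_1$ of the same length $q_0$. A \dfn{padding word} is a concatenation of copies of $\omega_0$ and $\omega_1$. Fix an integer $J$ with $2^{J/q_0}\geq d^4$. We let $r\to\infty$ and set $q=q_0\lceil\sqrt r\,\rceil$. Implicit constants may depend on all the fixed data.

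\begin{proposition}\label{Prop:Cover}
Let $E\subseteq\Z_d^L$, where $L\leq Kr$ and $|E|\geq d^{(1+\varepsilon)r}$. Choose $f:\Z_d^{r-1}\to\Z_d$ uniformly at random. With probability $1-o(1)$, the following holds for all $x,y\in\Z_d^r$: there is a word that begins with $x$, ends with $y$, and has image $cec'$ under $\Phi_f$, where $e\in E$ and $c,c'$ are padding words of length $(J+1)q$.
\end{proposition}

The count behind this statement is the usual one for random covering codes. The difficulty is that the same function $f$ is applied at every position and must work for all pairs $(x,y)$, including highly repetitive ones. We deal with the repetitive pairs first.

Call $(x,y)$ \dfn{separated} if the following two conditions hold:
\begin{itemize}
\item neither the suffix $\xi$ of $x$ of length $Jq$ nor the prefix of $y$ of length $Jq$ has a period in $\{1,\ldots,3q\}$;
\item $\xi$ is not a factor of $y[\lceil r/2\rceil,r]$.
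\end{itemize}

\begin{lemma}\label{Lem:Separate}
Let $r$ be large, and let $f$ be arbitrary. For all $x,y\in\Z_d^r$, there exist $a,b\in\Z_d^{Jq}$ such that $\Phi(xa)$ and $\Phi(by)$ are padding words and such that the last $r$ letters of $xa$ and the first $r$ letters of $by$ form a separated pair.
\end{lemma}

\begin{proof}
There are $2^{Jq/q_0}\geq d^{4q}$ words $a$ for which $\Phi(xa)$ is a padding word. At most $3qd^{3q}$ of them have a period in $\{1,\ldots,3q\}$, and at most $r$ of them are factors of $y$. Choose any other one. In the same way, choose $b$ with no period in $\{1,\ldots,3q\}$. Since $Jq<r/2$, the word $(by)[\lceil r/2\rceil,r]$ is a factor of $y$, so it does not contain $a$.
\end{proof}

\begin{lemma}\label{Lem:Pair}
Let $E$ and $f$ be as in Proposition~\ref{Prop:Cover}, and fix a separated pair $(x,y)$. With probability at least $1-\exp(-2^{\sqrt r}/r^{O(1)})$, some word beginning with $x$ and ending with $y$ has image $cec'$, where $e\in E$ and $c,c'$ are padding words of length $q$.
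\end{lemma}

\begin{proof}
The bound on $|E|$ implies that $L-r\geq\varepsilon r$. We consider words of the form
\[W=x\,a\,u\,b\,y,\qquad a,b\in\Z_d^q,\quad u\in\Z_d^{L-r}.\]
Number the positions so that $u$ occupies $[1,L-r]$. Then $a$ occupies $[1-q,0]$, and $b$ occupies $[L-r+1,L-r+q]$. In computing $\Phi(W)$, we evaluate $f$ at the \dfn{windows}
\[\sigma_i(W)=W[i+1-r,\,i-1]\qquad(1-q\leq i\leq L+q).\]
The indices $i\leq0$ produce $\Phi(xa)$, the indices $i>L$ produce $\Phi(by)$, and the indices $1\leq i\leq L$ produce the middle $L$ letters of $\Phi(W)$.

Let $Z$ be the set of all words that occur as $\sigma_i(W)$ with $i\leq0$ or $i>L$, for any choice of $a$ and $b$. From now on, we condition on the restriction of $f$ to $Z$. This determines the set $\mathcal A$ of words $a$ for which $\Phi(xa)$ is a padding word and the set $\mathcal B$ of words $b$ for which $\Phi(by)$ is a padding word. Both sets have size $P=2^{\lceil\sqrt r\,\rceil}$, and $P\leq d^q$.

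\medskip
\noindent\emph{Step 1: A family in which each window determines its index.}
Let $h=\lceil2\log r\rceil$. Choose $O(1)$ disjoint intervals of length $h$ in $[1,L-r]$, called \dfn{slots}. We require that the first $h$ positions and the last $h$ positions are slots and that the left ends of consecutive slots are at most $r/2$ apart.

Suppose $(a,u,b)$ is uniform in $\mathcal A\times\Z_d^{L-r}\times\mathcal B$. The probability that the content of a given slot also occurs at a given other location in $W$ is $d^{-h}$. To see this, reveal $u$ from left to right if the other location starts to the left of the slot, and from right to left otherwise. The expected number of such coincidences is therefore $O(1/r)$. By averaging, we can fix the contents of the slots so that the following holds. Let $\Omega$ be the set of words $W$ with $a\in\mathcal A$, $b\in\mathcal B$, and these slot contents. Let $\mathcal W\subseteq\Omega$ consist of the words in which each slot content occurs only once. Then $|\mathcal W|\geq|\Omega|/2$.

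We claim that for $W,W'\in\mathcal W$ and $1\leq i,j\leq L$,
\begin{equation}\label{Eq:Sync}
\sigma_i(W)\notin Z,\qquad\text{and}\qquad\sigma_i(W)=\sigma_j(W')\ \text{ implies }\ i=j.
\end{equation}
First, suppose $2q<i\leq L-2q$. After $q$ letters are deleted from each end, the window $\sigma_i(W)$ still contains a whole slot. The content of this slot occurs only once in $W'$, so $\sigma_i(W)=\sigma_j(W')$ forces $i=j$. Deleting $q$ letters from each end of a word in $Z$ leaves a factor of $x$ or $y$, which cannot contain a slot content. Hence $\sigma_i(W)\notin Z$.

It remains to compare windows whose indices are \emph{early} (at most $2q$) or \emph{late} (greater than $L-2q$). In this comparison we allow arbitrary $a$, $u$, and $b$, so the words in $Z$ are included. Every early window covers the suffix $\xi$ of $x$. Thus, if two early windows with indices $i\neq j$ were equal, then $\xi$ would have period $|i-j|<3q$. In the same way, two equal late windows with different indices would give a forbidden period of the prefix of $y$. Finally, $\xi$ lies within the last $(J+3)q$ letters of every early window. If an early window were equal to a late one, then $\xi$ would occur within the last $(J+6)q$ letters of $y$. Each of these possibilities contradicts the assumption that $(x,y)$ is separated. This proves \eqref{Eq:Sync}.

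\medskip
\noindent\emph{Step 2: The events.}
For $W\in\mathcal W$, let $A_W$ be the event that the middle $L$ letters of $\Phi(W)$ form a word in $E$. It suffices to show that some $A_W$ occurs. By \eqref{Eq:Sync}, these $L$ letters are independent and uniform, so $\Pr(A_W)=p:=|E|d^{-L}$. The slots contain $O(\log r)$ letters in total. Consequently, for large $r$,
\[\mu:=|\mathcal W|\,p\geq d^{\varepsilon r}/r^{O(1)}\geq P^3.\]

For $W,W'\in\Omega$, let $I(W,W')=\{i\in[1,L]:\sigma_i(W)=\sigma_i(W')\}$. If $W,W'\in\mathcal W$, then \eqref{Eq:Sync} shows that $A_W$ and $A_{W'}$ have exactly $|I(W,W')|$ random values of $f$ in common. Given these values, the two events are independent, and the conditional probability of $A_{W'}$ is at most $d^{|I(W,W')|}p$. Hence
\begin{equation}\label{Eq:Pair}
\Pr(A_W\cap A_{W'})\leq d^{|I(W,W')|}p^2.
\end{equation}

\medskip
\noindent\emph{Step 3: Counting overlaps.}
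Fix $W=xauby\in\mathcal W$. We claim that
\begin{equation}\label{Eq:Overlap}
\sum_{W'}d^{|I(W,W')|}\leq r^{O(1)}\,|\Omega|/P,
\end{equation}
where the sum ranges over all $W'=xa'u'b'y\in\Omega$ such that $u'\neq u$ and $I(W,W')\neq\emptyset$.

Let $I=I(W,W')$ for such a word $W'$. If two elements of $I$ differ by at most $r-1$, then the union of their windows is an interval of positions, so every index between them belongs to $I$. Thus $I$ is a union of at most $K+1$ intervals at mutual distance at least $r$. In particular, there are only $r^{O(1)}$ possibilities for $I$.

A maximal interval $[i,j]$ of $I$ forces $W'$ to agree with $W$ on the range of positions $[i+1-r,j-1]$. The ranges of different maximal intervals are disjoint. None of them contains all of $u$, because $u'\neq u$. Each range therefore falls under one of the following cases.
\begin{itemize}
\item Its left end is at most $1-q$. Then it contains all of $a$ and $j-1\geq j-i$ letters of $u$.
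\item Its right end is at least $L-r+q$. Then it contains all of $b$ and $L-i\geq j-i$ letters of $u$.
\item It lies inside $aub$. Then it contains at least $j-i+r-1-2q\geq j-i+q$ letters of $u$.
\end{itemize}
For a uniformly random $W'\in\Omega$, the words $a'$ and $b'$ and the letters of $u'$ outside the slots are independent and uniform. Apart from the slots, each range therefore imposes a condition of probability at most $d^{-(j-i)}/P$; in the third case we use $P\leq d^q$. The fixed letters in the slots cost a total factor $r^{O(1)}$. Hence each possible set $I$ arises from a proportion at most $r^{O(1)}d^{-|I|}/P$ of $\Omega$. Summing over $I$ proves \eqref{Eq:Overlap}.

\medskip
We now apply Lemma~\ref{Lem:Suen} to the events $A_W$. For each $W$, at most $P^2$ words $W'$ have $u'=u$, and for these we use the trivial bound $\Pr(A_W\cap A_{W'})\leq p$. Together with \eqref{Eq:Pair}, \eqref{Eq:Overlap}, and the inequality $\mu\geq P^3$, this gives
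\[\Delta\leq\mu P^2+r^{O(1)}\mu^2/P\leq r^{O(1)}\mu^2/P\qquad\text{and}\qquad\delta\leq P^2+r^{O(1)}\mu/P\leq r^{O(1)}\mu/P.\]
Thus the probability that no $A_W$ occurs is at most $\exp(-P/r^{O(1)})$. This bound does not depend on the values of $f$ on $Z$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{Prop:Cover}]
There are at most $d^{2r}$ separated pairs. With probability $1-o(1)$, the conclusion of Lemma~\ref{Lem:Pair} therefore holds for all of them. Given arbitrary $x$ and $y$, choose $a$ and $b$ as in Lemma~\ref{Lem:Separate}, and take a word for the resulting separated pair. Prepend the first $Jq$ letters of $x$, and append the last $Jq$ letters of $y$. The new word begins with $xa$ and ends with $by$. Its image is the old image preceded by $\Phi(xa)$ and followed by $\Phi(by)$.
\end{proof}

\begin{corollary}\label{Cor:Lift}
Suppose in addition that $\omega_0$, $\omega_1$, and all the words in $E$ encode closed walks at a vertex $\alpha$ of $B(d,k)$. With probability $1-o(1)$, every ordered pair of vertices of $B(d,k+r)$ in $\Phi^{-1}(\alpha)$ is joined by a lift of a closed walk $cec'$, where $e\in E$ and $c,c'$ are padding words of length $(J+1)q=O(\sqrt r)$.
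\end{corollary}

\begin{proof}
Let $v,v'\in\Phi^{-1}(\alpha)$. Apply Proposition~\ref{Prop:Cover} with $x$ and $y$ equal to the last $r$ letters of $v$ and $v'$, respectively, and prepend the first $k$ letters of $v$ to the resulting word. We obtain a walk from $v$ whose image is $\alpha cec'$. Its last vertex maps to $\alpha$ and ends with $y$, so it is equal to $v'$.
\end{proof}

\section{Schedules on Small de Bruijn Digraphs}\label{Sec:Base}

Fix $2\leq m\leq d$, and let $k$ be large. We will properly color some of the arcs of $B(d,k)$ with elements of $\Z_{2m}$, so that arcs sharing a vertex have different colors. An arc of color $c$ is used in all rounds congruent to $c$. Our aim is for almost every vertex to alternate between receiving and sending.

For $w\in\Z_d^{k-1}$, the \dfn{switch} $w$ consists of the $d^2$ arcs $aw\to wb$. The arcs entering a vertex $v$ lie in the switch $v[1,k-1]$, and the arcs leaving $v$ lie in the switch $v[2,k]$. We call these the two switches of $v$ and say that they are adjacent. The next lemma uses the standard minimizer construction \cite{Winnowing}.

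\begin{lemma}\label{Lem:Parity}
There is a map $\pi:\Z_d^{k-1}\to\{0,1\}$ that takes different values on the two switches of all but $O(d^k/k)$ vertices.
\end{lemma}

\begin{proof}
Let $h=\lfloor k/2\rfloor$, and order $\Z_d^h$ uniformly at random. Let $\pi(w)$ be the parity of the starting position of the leftmost smallest factor of $w$ of length $h$. For a random vertex $v$, the $k-h+1$ factors of length $h$ are distinct except with probability at most $k^2d^{-h}$. If they are distinct, then the smallest is the first or the last with probability $2/(k-h+1)$. In all other cases, its positions in the two switches of $v$ differ by $1$. Hence some order has the required property.
\end{proof}

Let $X$ be a set of $o(d^k)$ switches that contains both switches of every exceptional vertex in Lemma~\ref{Lem:Parity}. Call a switch \dfn{good} if its distance from $X$ is at least $3$. Each switch is adjacent to at most $2d$ others, so all but $o(d^k)$ switches are good. Constant words belong to $X$, so each good switch is a copy of $K_{d,d}$ on $2d$ distinct vertices.

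Let $F$ be a spanning union of vertex-disjoint directed cycles of $B(d,k)$, none of which is a loop. The arcs of $F$ in a good switch $w$ form a perfect matching of that switch. By K\H onig's theorem, this matching is one of $m$ pairwise disjoint perfect matchings of the switch. Give these matchings the colors
\[\pi(w),\ \pi(w)+2,\ \ldots,\ \pi(w)+2m-2.\]
This partial coloring is proper because adjacent good switches have different values of $\pi$.

The remaining arcs of $F$ can now be colored greedily. Consider such an arc, in a switch $w$, and let $w^-$ and $w^+$ be the other switches of its tail and head. If both are good, then $\pi(w^-)\neq\pi(w)\neq\pi(w^+)$, so they use the same $m$ colors. Otherwise, the arc meets at most $m+1<2m$ colored arcs. In both cases a color is available.

\subsection{The Forward Schedule}\label{Subsec:Forward}
For Theorem~\ref{Thm:DB}, we take $F$ to be a Hamilton cycle of $B(d,k)$, that is, a de Bruijn sequence. We use every colored arc in its own direction. In this case, we call the whole vertex set a \dfn{region}.

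\subsection{The Two-Region Schedule}\label{Subsec:Two}
In the butterfly, items must travel around the levels in both directions. Let $d=m=2$, and let $k$ be odd. The two \dfn{regions} are now the set $V_+$ of words with fewer than $k/2$ ones and its complement $V_-$.

Each region is spanned by a directed cycle. Indeed, view the words of $V_+$ as arcs of $B(2,k-1)$. They form a union of closed walks, since $V_+$ is closed under rotation. This union is connected, because two words differing only in the first letter have the same head, and any word of $V_+$ can be changed into $0^k$ by rotating it and replacing leading ones by zeros. An Euler tour gives the required cycle. Complementing all letters gives a cycle spanning $V_-$. Let $F$ be the union of the two cycles.

Include in $X$ the $O(2^k/\sqrt k)$ switches that have exactly $(k-1)/2$ ones. Then every good switch lies within one region. We use three \dfn{extra arcs}. Let $w_*=0^{(k-1)/2}1^{(k-1)/2}$. The arcs $0w_*\to w_*0$ and $1w_*\to w_*1$ necessarily lie in $F$, as does the path $10^{k-1}\to0^k\to0^{k-1}1$. The extra arcs are
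\[0w_*\to w_*1,\qquad1w_*\to w_*0,\qquad10^{k-1}\to0^{k-1}1.\]
Ignoring directions, they complete the arcs just mentioned to a quadrilateral and a triangle. These are disjoint from each other and from all good switches. We color them properly before the greedy step.

The greedy step still succeeds. For large $k$, no other arc of $F$ has both ends among the seven vertices of the quadrilateral and the triangle. If such an arc has one end among them, then both switches of its other end are within distance $2$ of $X$. The arc therefore meets at most $2+1<4$ colored arcs.

We use the colored arcs with both ends in $V_-$ \emph{in reverse}, and we use all the other colored arcs forward. The \dfn{displacement} of an active walk is its number of forward steps minus its number of reverse steps.

\begin{lemma}\label{Lem:Displace}
In the two-region schedule, for all vertices $v,v'$ and every integer $D$, there is an active walk from $v$ to $v'$ with displacement $D$ and length at most $|D|+O_k(1)$.
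\end{lemma}

\begin{proof}
The first two extra arcs connect the regions in both directions. Hence there is an active walk of length $O_k(1)$ from $v$ to $v'$ that visits every vertex. Let $C=2^{k-1}$. The two cycles of $F$ have displacements $C$ and $-C$, and the third extra arc shortens the first of them to a cycle of displacement $C-1$. The length of each cycle is the absolute value of its displacement. Insert fewer than $C$ copies of the shortened cycle to make the displacement congruent to $D$ modulo $C$. Then insert copies of one of the other two cycles to make it equal to $D$.
\end{proof}

\subsection{Counting Fast Walks}
For a probability distribution $\nu$ on $\{1,\ldots,m\}$, let $t(\nu)=\sum_j(2j-1)\nu_j$.

\begin{lemma}\label{Lem:Count}
Let $0<\eta<1$, and fix $k$ sufficiently large in terms of $\eta$ and $d$. Consider either of the two schedules. Let $V$ be a region, let $\alpha\in V$, and let $\nu$ be a distribution on $\{1,\ldots,m\}$. For all large $L$, there are at least $2^{(H(\nu)-\eta)L}$ closed active walks at $\alpha$ inside $V$ that have a common length $L+O_k(1)$ and have duration at most $(t(\nu)+\eta)L$.
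\end{lemma}

\begin{proof}
Discard the extra arcs, and direct each colored arc in $V$ as it is used by the schedule. Give an arc weight $1/m$ if it lies in a good switch and weight $1$ otherwise. At every vertex, the incoming arcs have total weight $1$, and so do the outgoing arcs. Call a vertex \dfn{regular} if both of its switches are good. The proportion $\theta$ of irregular vertices in $V$ tends to $0$ as $k\to\infty$.

We define a Markov chain on the arcs. On arriving at an irregular vertex, leave along a uniformly random outgoing arc. At a regular vertex, the incoming arcs carry all the colors of one parity, and the outgoing arcs carry all the colors of the other parity. On arriving at such a vertex along an arc of color $c$, take the next unused term $j$ of an independent sequence $j_1,j_2,\ldots$ with distribution $\nu$, and leave along the arc of color $c+2j-1$. This step takes $2j-1$ rounds. The transition matrix at a regular vertex is doubly stochastic, so the normalized weights form a stationary distribution.

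Start from this distribution, and run the chain for $L$ arcs. By Markov's inequality, with probability at least $1/2$ there are at most $2\theta L$ transitions at irregular vertices. In that case, the walk determines $j_1,\ldots,j_{L'}$, where $L'=\lfloor(1-2\theta)L\rfloor-1$. By the law of large numbers, with probability $1-o(1)$,
\[\sum_{i\leq L}(2j_i-1)\leq t(\nu)L+o(L)\qquad\text{and}\qquad\prod_{i\leq L'}\nu_{j_i}\leq2^{-H(\nu)L'+o(L)}.\]
All three conditions hold with probability at least $1/3$. Every walk that arises under these conditions has probability at most $2^{-H(\nu)L'+o(L)}$ and duration at most $t(\nu)L+4m\theta L+o(L)$. Thus there are at least $2^{H(\nu)L'-o(L)}$ such walks.

Keep only the walks with the most common pair of endpoints, which loses a factor of at most $d^{2k}$. Extend all of them to closed walks at $\alpha$ by the same two paths along $F$. Since $H(\nu)\leq\log m$, the lemma follows once $\theta$ is small enough.
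\end{proof}

In particular, taking $\nu$ uniform gives two distinct closed active walks at $\alpha$ inside $V$ with the same length. We use these as $\omega_0$ and $\omega_1$ when we apply Corollary~\ref{Cor:Lift}. For the region $V_-$, we apply the corollary to the reversals of the active walks, which are directed walks in $B(2,k)$. In every case, the padding adds only $O(\sqrt n)$ rounds in $B(d,n)$.

\section{Proofs of the Main Theorems}\label{Sec:Proofs}

In each proof, $k$ is fixed, $n\to\infty$, and $r=n-k$.

\begin{proof}[Proof of Theorem~\ref{Thm:DB}]
The lower bound is Proposition~\ref{Prop:Lower}. For the upper bound, it suffices to treat $B(d,n)$. Let $\nu_j=\zeta_m^{-(2j-1)}$. This is a probability distribution, and
\[H(\nu)=t(\nu)\log\zeta_m.\]
Fix a small $\eta>0$, a large $k$, and a vertex $\alpha$ of $B(d,k)$. Apply Lemma~\ref{Lem:Count} to the forward schedule with
\[L=\left\lceil\frac{(1+\eta)\,n\log d}{H(\nu)-\eta}\right\rceil.\]
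We obtain a set $E$ of at least $d^{(1+\eta)r}$ closed walks at $\alpha$. Choose $f$ satisfying the conclusion of Corollary~\ref{Cor:Lift}, and pull the schedule back along $\Phi_f$. The result is a $2m$-systolic schedule on $B(d,n)$.

Any two vertices of $\Phi^{-1}(\alpha)$ are joined by a walk of duration at most $(t(\nu)+\eta)L+O(\sqrt n)$. By lifting paths in $F$, we see that every vertex can reach $\Phi^{-1}(\alpha)$, and can be reached from it, along an active walk of length at most $d^k$. Therefore,
\[\limsup_{n\to\infty}\frac{g_{2m}(B(d,n))}{n\log d}\leq\frac{(1+\eta)(t(\nu)+\eta)}{H(\nu)-\eta}.\]
As $\eta\to0$, the right side tends to $1/\log\zeta_m=c_m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:BF}]
Again, only the upper bound remains. For $1\leq\lambda\leq3/2$, let
\[\tau(\lambda)=\lambda\left(1+2H^{-1}(1/\lambda)\right).\]
Since $H^{-1}$ is convex, so is $\tau$. We have $\tau(1)=2<\beta=\tau(3/2)$, so $\tau\leq\beta$ on the whole interval.

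Fix $0<\eta<1/4$ and a finite set $\Lambda\subseteq[1,3/2]$ that comes within $\eta$ of every point of this interval. Take the two-region schedule for a large $k$, and fix vertices $\alpha_\pm\in V_\pm$. For each $\lambda\in\Lambda$ and each sign, apply Lemma~\ref{Lem:Count} at $\alpha_\pm$ with
\[\nu=(1-p,p),\qquad p=H^{-1}(1/\lambda),\qquad L=\lceil(1+4\eta)\lambda n\rceil.\]
Because $(1-\eta\lambda)(1+4\eta)\geq1+\eta$, this gives a set $E_\lambda^\pm$ of at least $2^{(1+\eta)r}$ closed active walks. Their duration is at most $(\beta+O(\eta))n$. Here and below, the constants in $O(\eta)$ are absolute, and $n$ is large in terms of $\eta$ and $k$.

There are only $2|\Lambda|$ of these sets, so a single function $f$ satisfies Corollary~\ref{Cor:Lift} for all of them. Let $L_\lambda^\pm=(\lambda+O(\eta))n$ be the common length of the padded walks belonging to $E_\lambda^\pm$. Pull the schedule back to $B(2,n)$ and then to $\BF(n)$. Along an active walk in $\BF(n)$, the level changes by the displacement of its image.

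Consider a source $(\ell,v)$ and a target $(\ell',v')$. Choose a sign and an integer $0\leq j\leq n/2$ such that $\ell'-\ell\equiv\pm j\pmod n$. Choose $\lambda\in\Lambda$ within $\eta$ of $1+j/n$. Lemma~\ref{Lem:Displace} provides two active walks in $B(2,k)$:
\begin{itemize}
\item one from $\Phi(v)$ to $\alpha_\pm$, with displacement $\pm(n+j-L_\lambda^\pm)$ and length $O(\eta)n$;
\item one from $\alpha_\pm$ to $\Phi(v')$, with displacement $0$ and length $O_k(1)$.
\end{itemize}
Lift them to $B(2,n)$ so that the first starts at $v$ and the second ends at $v'$. The end of the first lift and the start of the second both lie in $\Phi^{-1}(\alpha_\pm)$. By Corollary~\ref{Cor:Lift}, they are joined by an active walk with displacement $\pm L_\lambda^\pm$ and duration at most $(\beta+O(\eta))n$. (For the minus sign, apply the corollary to these two vertices in the opposite order.)

Concatenating the three walks gives a walk from $v$ to $v'$ with displacement $\pm(n+j)$ and duration at most $(\beta+O(\eta))n$. Its lift to $\BF(n)$ starting at $(\ell,v)$ ends at $(\ell',v')$. Since $\eta$ was arbitrary, the proof is complete.
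\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Limit}]
Let $T=g(B(d,k))$ and $\kappa=k\log d-\log(T+1)$. Theorem~\ref{Thm:DB} gives $T=O(k)$, so $\kappa=(1-o(1))k\log d$ as $k\to\infty$. Fix $k$ with $\kappa>0$, and repeat an optimal gossip schedule on $B(d,k)$ with period $T$. For every ordered pair of vertices, choose a walk between them that is traversed during the first $T$ rounds. Its length lies in $\{0,\ldots,T\}$.

Fix a vertex $\alpha$. Each of the $d^{k(j-1)}$ sequences of vertices $\alpha=v_0,v_1,\ldots,v_j=\alpha$ yields, by concatenation, a closed walk of duration at most $jT$. There are at most $(T+1)^j$ possibilities for the list of lengths of the $j$ pieces. Distinct sequences with the same list give distinct walks. Hence we obtain at least $2^{\kappa j}/d^k$ closed walks at $\alpha$ with a common length and with duration at most $jT$.

A large fixed value of $j$ supplies $\omega_0$ and $\omega_1$. For $\eta>0$, the value $j=\lceil(1+\eta)n\log d/\kappa\rceil$ supplies a set $E$ of at least $d^{(1+\eta)r}$ closed walks. Applying Corollary~\ref{Cor:Lift} as in the proof of Theorem~\ref{Thm:DB}, we find that $g(B(d,n))\leq jT+O(\sqrt n)$. Letting $\eta\to0$ gives
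\[\limsup_{n\to\infty}\frac{g(B(d,n))}{n\log d}\leq\frac{g(B(d,k))}{\kappa}.\]
Taking the lower limit of the right side as $k\to\infty$ proves that $\gamma_d$ exists. The bounds on $\gamma_d$ follow from \eqref{Eq:Fib} and from Theorem~\ref{Thm:DB} with $m=d$.
\end{proof}

\section{Further Directions}\label{Sec:Further}

Theorem~\ref{Thm:DB} does not cover odd periods or periods greater than $2d$. With period $2d$, almost every arc of $B(d,n)$ is already used once in each period. It is natural to ask whether longer periods help.

\begin{question}
Is $\gamma_d=c_d$? Is $g(\BF(n))=(\beta+o(1))n$?
\end{question}

The proof of Theorem~\ref{Thm:Limit} shows that periodic schedules come arbitrarily close to $\gamma_d$. It also shows that if $\gamma_d<c_d$, then this is certified by a single gossip schedule on some $B(d,k)$.

Our schedules are specified by a coloring of a fixed digraph and one random function $f$. It would be useful to find an efficiently computable $f$ that satisfies Proposition~\ref{Prop:Cover} for the sets $E$ used here. We have also made no attempt to optimize the error terms in Theorems~\ref{Thm:DB} and \ref{Thm:BF}.

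\end{document}
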